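\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tho}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}

\title{A short proof of the spatial decay of a suitable weak solution
to the Navier-Stokes Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small Crispo and Maremonti showed that, if a
finite-energy initial velocity is $O(|x|^{-\alpha})$ at infinity,
$1\le\alpha<3$, then so is every corresponding suitable weak solution,
uniformly in $t>0$. We give a short proof, valid for $0<\alpha<3$. It has two
ingredients. One is an energy estimate with the weight $|x-y|^{-1}$. The other
is a comparison with a barrier: the excess of $|v|^2$ over the barrier is at
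most a small multiple of its own maximal function, and therefore vanishes. No
regularity theorem for the Navier-Stokes equations and no iteration on the rate
of decay are used.}

\section{Introduction}

This note deals with the Cauchy problem
\begin{equation}\label{NS}
v_t+v\cdot\nabla v+\nabla\pi_v=\Delta v,\quad \nabla\cdot v=0
\ \text{ in }(0,\infty)\times\R^3,\qquad v(0,\cdot)=v_\circ,
\end{equation}
for a velocity $v$ and a pressure $\pi_v$. We write $J^2$ and $J^{1,2}$ for the
closures in $L^2(\R^3)$ and in $W^{1,2}(\R^3)$ of the divergence free fields in
$C_0^\infty(\R^3)$, $P$ for the orthogonal projection onto $J^2$, and
$(\cdot,\cdot)$ for the scalar product of $L^2$. Integrals with no indicated
domain are taken over $\R^3$. The letter $c$ stands for absolute constants, and
$c(\alpha)$ for constants that depend only on $\alpha$.

The class of solutions is that of \cite{CM}.

\begin{defi}\label{WS}
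Given $v_\circ\in J^2$, we call $(v,\pi_v)$ a \emph{weak solution} of
\eqref{NS} if, for every $T>0$:
\begin{itemize}
\item[i)] $v\in L^2(0,T;J^{1,2})$, $\pi_v\in L^{5/3}((0,T)\times\R^3)$ and, for
$s=0$ and almost every $s>0$,
\[
\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\,d\tau\le\|v(s)\|_2^2
\quad\text{whenever }t\ge s;
\]
\item[ii)] $v(t)\to v_\circ$ in $L^2$ as $t\to0$;
\item[iii)] whenever $s,t\in(0,T)$ and $\varphi\in C_0^1([0,T)\times\R^3)$,
\[
(v,\varphi)\Big|_s^t=\int_s^t\big[(v,\varphi_\tau)-(\nabla v,\nabla\varphi)
+(v\cdot\nabla\varphi,v)+(\pi_v,\nabla\cdot\varphi)\big]\,d\tau.
\]
\end{itemize}
\end{defi}

\begin{defi}
A weak solution is \emph{suitable} if, for $s,t$ as in i) and every
$0\le\phi\in C_0^\infty(\R\times\R^3)$,
\begin{equation}\label{LEI}
\int|v|^2\phi\,\Big|_s^t+2\int_s^t\!\!\int|\nabla v|^2\phi
\le\int_s^t\!\!\int\big[|v|^2(\phi_\tau+\Delta\phi)
+(|v|^2+2\pi_v)\,v\cdot\nabla\phi\big].
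\end{equation}
\end{defi}

Such solutions exist for all $v_\circ\in J^2$, and their partial regularity is
the subject of the paper \cite{CKN} by Caffarelli, Kohn and Nirenberg. Pointwise
spatial decay for small data goes back to Knightly \cite{K}. For large data,
Deuring \cite{D} obtained it in exterior domains, under further assumptions on
$v_\circ$. For problem \eqref{NS}, Crispo and Maremonti
\cite[Theorem~1.2]{CM} showed that the decay of $v_\circ$ is enough. Our aim is
a simpler proof of their theorem, which is the case $\alpha\in[1,3)$ of the
following statement.

\begin{tho}\label{main}
Let $\alpha\in(0,3)$, $R_0>0$, and let $v_\circ\in J^2$ satisfy
\begin{equation}\label{data}
|v_\circ(x)|\le V_\circ|x|^{-\alpha}\quad\text{for }|x|>R_0.
\end{equation}
There is a constant $M\ge1$ such that every suitable weak solution of \eqref{NS}
satisfies
\begin{equation}\label{decay}
|v(t,x)|\le c(\alpha)\big(V_\circ+\|v_\circ\|_2^2\big)|x|^{-\alpha}
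\quad\text{for all }t>0\text{ and }|x|\ge MR_0.
\end{equation}
In this region $v$ has a continuous representative, to which \eqref{decay}
refers. The constant $M$ is determined by the numbers
$\alpha,R_0,V_\circ,\|v_\circ\|_2$, and is otherwise independent of the data and
of the solution.
\end{tho}

\begin{rem}\label{remM}
In \cite{CM} the constant $M$ is said to be independent of $v_\circ$. This has
to be understood in the sense just stated. Indeed, the radius there is fixed in
\cite[Lemma~2.3]{CM} by making small an expression that contains $V_\circ$ and
$\|v_\circ\|_2$. An $M$ depending on $\alpha$ and $R_0$ alone is obtained
neither there nor here, and it would imply global regularity for \eqref{NS}. To
see this, note that every translate of a divergence free
$v_\circ\in C_0^\infty(\R^3)$ satisfies \eqref{data} with $\alpha=R_0=1$ and some
$V_\circ$. Two translates with disjoint exceptional balls would then give
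$v\in L^\infty((0,\infty)\times\R^3)$.

On the other hand, \eqref{data} remains true when $R_0$ is enlarged. As soon as
$R_0$ exceeds the radius $R_*(\alpha,V_\circ,\|v_\circ\|_2)$ of
Lemma~\ref{small}, estimate \eqref{final} below gives the decay with $M=4$, and
with a constant in front of $|x|^{-\alpha}$ that also depends on $R_0$.
\end{rem}

Let us compare the two proofs. The one in \cite{CM} starts from the bound
$|v|\le c(v_\circ)t^{-1/2}$ for large $|x|$. This is derived in \cite{CM2} from
a weighted energy estimate and the $\varepsilon$-regularity criterion of
\cite{CKN}. (The more general bounds of this kind due to Kang, Miura and Tsai
\cite{KMT} rely on that criterion too.) The proof then needs an energy estimate
for $v-e^{t\Delta}v_\circ$ outside large balls, continuity in time in the
exterior $L^\infty$-norm, Leray's eventual regularity, and two iterations on the
rate of decay, one for $t<1$ and one for $t>1$.

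From this list we keep only the weighted energy estimate. Inserted in the
representation formula, it shows that, for an explicit barrier $b$, the function
$h=(|v|^2-4b^2)_+$ satisfies
\[
h\le\eta\,\MM h,
\]
where $\MM$ is the parabolic maximal operator and $\eta$ is small. Since
$h\in L^{5/3}$ by the energy inequality, $h$ vanishes. Thus boundedness and
decay come from a single step, for all times at once. The barrier is infinite on
the boundary of the exceptional ball, so that the solution need not be cut off
there.

Apart from textbook inequalities, we quote three linear facts, stated in
\eqref{CZ}, \eqref{HL} and \eqref{oseen}. Everything else is proved, but several
ideas are borrowed. The weighted energy estimate comes from the proof of
Theorem~D in \cite{CKN}, and was used with a variable centre in \cite{CM2}. The
splitting of the Oseen integral into a near and a far part, with the decay of
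the energy used for $\alpha>2$, is as in \cite{CM}. Estimate \eqref{hedberg} is
Hedberg's inequality \cite{H}, in the Morrey space form due to Adams \cite{A}.
Potential estimates in parabolic Morrey spaces were applied to the regularity of
Navier-Stokes flows by O'Leary \cite{O} and Kukavica \cite{Ku}, and
Lemari\'e-Rieusset \cite{LR} has stressed the use of Hedberg's inequality for
these equations. That a small scaled energy implies regularity is also known,
see \cite{GKT}. Our contribution is the comparison argument of sec.~6, which we
have not seen elsewhere.

The note is arranged as follows. Secs.~2 and 3 collect the preliminary and the
linear estimates. Sec.~4 contains the weighted energy estimate, and sec.~5 the
representation formula. Theorem~\ref{main} is proved in sec.~6.

\section{Preliminary results on the pressure and on the data}

From now on the hypotheses of Theorem~\ref{main} are in force. We put
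$E:=\|v_\circ\|_2^2$ and assume $E>0$, since otherwise $v=0$. By the energy
inequality and Sobolev's inequality,
\begin{equation}\label{Lq}
v\in L^q((0,T)\times\R^3)\quad\text{for }2\le q\le\tfrac{10}3
\text{ and }T<\infty.
\end{equation}
We fix cut-off functions $\chi_n(y):=\chi(y/n)$, where
$0\le\chi\in C_0^\infty(\R^3)$ equals $1$ near the origin.

We recall two theorems of harmonic analysis. First, the Riesz transforms
$\mathcal R_j$ are bounded on $L^p(\omega\,dy)$, $1<p<\infty$, if $\omega$ is an
$A_1$ weight, that is, if the mean of $\omega$ on each ball is at most a fixed
multiple of its infimum there (\cite{CF}, \cite[Ch.~V]{S}). This is the case for
$\omega=(1+|y|^2)^{-1}$. Indeed, on a ball $B(y_0,r)$ with $2r\le1+|y_0|$ the
values of $\omega$ are comparable. Any other ball lies in $B(0,3r)$ and has
$r>\frac12$, so that the mean is at most $cr^{-2}$ and the infimum is at least
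$(13r^2)^{-1}$. Hence, by translation and dilation, the weights
\begin{equation}\label{phi}
\phi(y):=(|y-x|^2+\mu^2)^{-1/2},\qquad x\in\R^3,\ \mu>0,
\end{equation}
satisfy, with $c$ independent of $x$ and $\mu$,
\begin{equation}\label{CZ}
\int|\mathcal R_i\mathcal R_jf|^{3/2}\phi^2\le c\int|f|^{3/2}\phi^2,
\qquad f\in L^{3/2}(\R^3).
\end{equation}

Second, let $Q_r(t,x):=\{(s,y):|x-y|+|t-s|^{1/2}<r\}$ be the parabolic ball,
whose measure is $\frac{4\pi}{15}r^5\le r^5$. Let $\MM f(t,x)$ be the supremum
over $r>0$ of the mean of $|f|$ on $Q_r(t,x)$. The Hardy-Littlewood maximal
theorem \cite[Ch.~I, \S3]{S} gives an absolute constant $c_1$ such that
\begin{equation}\label{HL}
\|\MM f\|_{L^{5/3}(\R^4)}\le c_1\|f\|_{L^{5/3}(\R^4)}.
\end{equation}

\begin{lemma}\label{press}
For $\phi$ as in \eqref{phi} and almost every $t>0$,
\[
\int|\pi_v||v|\phi^2\le c\int|v|^3\phi^2.
\]
\end{lemma}

\begin{proof}
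Taking gradients as test functions in iii), we find
$-\Delta\pi_v=\partial_i\partial_j(v_iv_j)$. So, for almost every $t$, the
function $\pi_v-\mathcal R_i\mathcal R_j(v_iv_j)$ is harmonic and, by
\eqref{Lq}, belongs to $L^{5/3}(\R^3)$. Hence it is zero. Now apply H\"older's
inequality with exponents $\frac32$ and $3$ for the measure $\phi^2dy$, and then
\eqref{CZ}.
\end{proof}

\begin{lemma}\label{small}
For each $\delta>0$ there is a radius $R_*$, depending only on
$\delta,\alpha,V_\circ,E$, such that
\begin{equation}\label{small0}
\int\frac{|v_\circ(y)|^2}{|x-y|}\,dy\le\delta
\end{equation}
whenever $|x|>\max\{2R_0,R_*\}$.
\end{lemma}

\begin{proof}
Let $\ell:=2E/\delta$ and $|x|>2\max\{R_0,\ell\}$. The set $|y-x|\ge\ell$
contributes at most $E/\ell=\delta/2$. On its complement $|y|>|x|/2>R_0$, so the
contribution is at most $2\pi\ell^2V_\circ^2(2/|x|)^{2\alpha}$. It suffices to
take $R_*:=2\max\{\ell,(4\pi\ell^2V_\circ^2/\delta)^{1/(2\alpha)}\}$.
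\end{proof}

\section{Estimates for the Stokes Cauchy problem}

The operator $e^{t\Delta}P$ is the convolution with the Oseen tensor $S(t,z)$.
This is a symmetric matrix, even in $z$ and smooth for $t>0$, and it satisfies
the classical estimate (see \cite{K})
\begin{equation}\label{oseen}
|\nabla S(t,z)|\le c_2\,(|z|+t^{1/2})^{-4},
\end{equation}
with an absolute constant $c_2$. In particular, $\|\nabla S(t)\|_1\le ct^{-1/2}$.
We set $w(t):=e^{t\Delta}v_\circ$.

\begin{lemma}\label{heat}
For $t>0$ and $|x|>2R_0$,
\[
|w(t,x)|\le c(\alpha)V_\circ|x|^{-\alpha}+cR_0^{3/2}E^{1/2}|x|^{-3}.
\]
\end{lemma}

\begin{proof}
The heat kernel has integral $1$ and is at most $c|z|^{-3}$. Therefore
\[
|w(t,x)|\le2^\alpha V_\circ|x|^{-\alpha}+c|x|^{-3}\int_{|y|<|x|/2}|v_\circ|\,dy.
\]
By the Cauchy-Schwarz inequality on $|y|\le R_0$, and by \eqref{data} elsewhere,
the last integral is at most
$cR_0^{3/2}E^{1/2}+\frac{4\pi}{3-\alpha}V_\circ|x|^{3-\alpha}$.
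\end{proof}

\section{A weighted energy inequality}

We begin with a regularized case of the interpolation inequality
\cite[Lemma~7.1]{CKN}.

\begin{lemma}\label{interp}
For $\phi$ as in \eqref{phi} and $u\in W^{1,2}(\R^3)$,
\[
\int|u|^3\phi^2\le c\Big(\int|u|^2\phi\Big)^{1/2}\int|\nabla u|^2\phi.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and, as $\phi$ is bounded, $u\in C_0^\infty(\R^3)$. Put
$I:=\int|u||\nabla u|\phi^{4/3}$. From $\nabla\phi=-y\phi^3$ and $|y|\phi\le1$
we get $|\nabla\phi|\le\phi^2$ and
$\nabla\cdot(y\phi^{7/3})\ge\frac23\phi^{7/3}$. We multiply the last inequality
by $|u|^2$ and integrate by parts, to find
\begin{equation}\label{hardy}
\int|u|^2\phi^{7/3}\le3I.
\end{equation}
Sobolev's inequality $\|f\|_{3/2}\le c\|\nabla f\|_1$, applied to
$f=|u|^2\phi^{4/3}$, then gives
\[
\int|u|^3\phi^2\le cI^{3/2}.
\]
On the other hand, by the Cauchy-Schwarz inequality, used twice, and
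\eqref{hardy},
\[
I^2\le\int|\nabla u|^2\phi\,\int|u|^2\phi^{5/3}
\le\int|\nabla u|^2\phi\,\Big(\int|u|^2\phi\Big)^{1/2}(3I)^{1/2}.
\]
This is the required bound for $I^{3/2}$.
\end{proof}

The next lemma is the only place where suitability is used.

\begin{lemma}\label{WE}
There is an absolute constant $\delta_0>0$ such that, if $0<\delta\le\delta_0$
and \eqref{small0} holds at a point $x$, then
\begin{equation}\label{smallt}
\int\frac{|v(t,y)|^2}{|x-y|}\,dy\le2\delta\quad\text{for all }t>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be given by \eqref{phi}. We write \eqref{LEI} with $s=0$ and a test
function equal to $\chi_n\phi$ on $[0,t]\times\R^3$, and let $n\to\infty$. This
is allowed because $\phi$ and its derivatives are bounded, while $|v|^2$,
$|\nabla v|^2$, $|v|^3$ and $|\pi_v||v|$ are integrable on $(0,t)\times\R^3$, by
i) and \eqref{Lq}. Since $\Delta\phi=-3\mu^2\phi^5\le0$ and
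$|\nabla\phi|\le\phi^2$, Lemma~\ref{press} yields
\[
\int|v(t)|^2\phi+2\int_0^t\!\!\int|\nabla v|^2\phi
\le\delta+c\int_0^t\!\!\int|v|^3\phi^2=:X(t).
\]
The function $X$ is finite, continuous and nondecreasing, and $X(0)=\delta$. By
Lemma~\ref{interp} and the inequality just obtained,
\[
X(t)\le\delta+c_0X(t)^{3/2},
\]
with $c_0$ absolute. Choose $\delta_0$ so that $c_0(2\delta)^{3/2}<\delta$ for
$0<\delta\le\delta_0$. Then $X$ never takes the value $2\delta$, so that
$X<2\delta$. Letting $\mu\to0$, we obtain \eqref{smallt} by monotone
convergence.
\end{proof}

\section{Representation formula and decay of the energy}

Both lemmas of this section are classical; see \cite{FJR} for the first and,
for instance, \cite{Ka,BM} for decay estimates like the second. We include the
short, standard proofs.

\begin{lemma}\label{rep}
For every $t>0$ and almost every $x\in\R^3$,
\begin{equation}\label{RF}
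v_i(t,x)=w_i(t,x)-\int_0^t\!\!\int
\partial_kS_{ij}(t-s,x-y)\,(v_kv_j)(s,y)\,dy\,ds.
\end{equation}
Moreover,
\begin{equation}\label{RF2}
\|v(t)-w(t)\|_2\le c\int_0^t(t-s)^{-3/4}\|v(s)\|_2\|\nabla v(s)\|_2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By i) and iii), $v$ is weakly continuous in $L^2$, so that $v(t)\in J^2$ for
every $t$. Given a vector field $\psi\in C_0^\infty(\R^3)$, let
$\varphi(s):=e^{(t-s)\Delta}P\psi$. This field is divergence free, belongs to
$C^1([0,t];W^{k,2})$ for all $k$, and solves $\varphi_s+\Delta\varphi=0$. We use
$\chi_n\varphi$, extended in a $C^1$ way beyond $t$, in iii). By ii), the time
interval may start at $0$. As $n\to\infty$ the pressure term disappears, because
\[
|(\pi_v,\varphi\cdot\nabla\chi_n)|\le cn^{-1}\|\pi_v\|_{5/3}\|\varphi\|_{5/2},
\]
and the other terms converge by dominated convergence. We obtain
\[
(v(t)-w(t),\psi)=\int_0^t(v\cdot\nabla\varphi,v)\,ds
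=-\int_0^t(v\cdot\nabla v,\varphi)\,ds.
\]
The first equality gives \eqref{RF} by Fubini's theorem, which applies since
$\int_0^t\|\nabla S(t-s)\|_1\|v(s)\|_2^2\,ds$ is finite. The second gives
\eqref{RF2}, since $\|\varphi(s)\|_\infty\le c(t-s)^{-3/4}\|\psi\|_2$.
\end{proof}

\begin{lemma}\label{L2}
If $\alpha>2$, then $\|v(t)\|_2\le Kt^{-1/4}$ for all $t>0$, where $K$ depends
only on $\alpha,R_0,V_\circ,E$.
\end{lemma}

\begin{proof}
We have $\|w(\tau)\|_2\le c\tau^{-1/4}\|v_\circ\|_{3/2}$ and, as $\alpha>2$,
\[
\|v_\circ\|_{3/2}\le cR_0^{1/2}E^{1/2}+c(\alpha)V_\circ R_0^{2-\alpha}.
\]
By i), $\|v(t)\|_2\le\|v(\tau)\|_2$ for almost every $\tau<t$. Integrating in
$\tau$ and using \eqref{RF2}, we get
\[
t\|v(t)\|_2\le ct^{3/4}\|v_\circ\|_{3/2}
+ct^{1/4}\int_0^t\|v\|_2\|\nabla v\|_2\,ds
\le ct^{3/4}\big(\|v_\circ\|_{3/2}+E\big).\qedhere
\]
\end{proof}

\section{Comparison with a barrier: proof of Theorem~\ref{main}}

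With $c_1$ and $c_2$ as in \eqref{HL} and \eqref{oseen}, we fix an absolute
constant $\delta\in(0,\delta_0]$ so small that $\eta:=256\,c_2^2\,\delta$
satisfies
\begin{equation}\label{eta}
256\,\eta\le2,\qquad c_1\eta\le\tfrac12.
\end{equation}
We take $R_*$ from Lemma~\ref{small} and set
\[
R:=\max\{2R_0,R_*\},\qquad d=d(x):=|x|-R.
\]
By Lemmas~\ref{small} and \ref{WE}, estimate \eqref{smallt} holds for all
$|x|>R$. Splitting the integral in \eqref{RF} at $|y-x|=d/2$, we have, for $t>0$
and almost every $x$ with $|x|>R$,
\begin{equation}\label{split}
|v(t,x)|\le|w(t,x)|+c_2F(t,x)+c_2N(t,x),
\end{equation}
where
\[
F:=\int_0^t\frac{\|v(s)\|_2^2\,ds}{(d/2+\sqrt{t-s})^4},\qquad
N:=\int_0^t\!\!\int_{|y-x|<d/2}\frac{|v(s,y)|^2\,dy\,ds}{(|x-y|+\sqrt{t-s})^4}.
\]

\medskip\noindent i) \emph{The far part and the barrier.}
If $\alpha\le2$, the energy inequality gives
\[
F\le E\int_0^\infty(d^2/4+\tau)^{-2}\,d\tau=4Ed^{-2}\le4E(d^{-\alpha}+d^{-3}).
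\]
If $\alpha>2$, Lemma~\ref{L2} gives
\[
F\le8K^2d^{-3}\int_0^t(t-s)^{-1/2}s^{-1/2}\,ds=8\pi K^2d^{-3}.
\]
In both cases, by Lemma~\ref{heat} and $d\le|x|$,
\begin{equation}\label{barrier}
|w(t,x)|+c_2F(t,x)\le b(x):=A\,d(x)^{-\alpha}+B\,d(x)^{-3},
\end{equation}
where $A=c(\alpha)(V_\circ+E)$ and $B$ depends only on $\alpha,R_0,V_\circ,E$.
If $|y-x|<d(x)/2$, then $d(y)>d(x)/2$. Thus
\begin{equation}\label{doubling}
|y-x|<d(x)/2\quad\Longrightarrow\quad|y|>R\ \text{ and }\ b(y)\le8b(x).
\end{equation}
We fix $T>0$ and define
\[
h:=(|v|^2-4b^2)_+\ \text{ on }\Omega_T:=(0,T)\times\{|x|>R\},\qquad
h:=0\ \text{ on }\R^4\setminus\Omega_T.
\]
By \eqref{Lq}, $h\in L^{5/3}(\R^4)$.

\medskip\noindent ii) \emph{The near part.}
Fix $(t,x)\in\Omega_T$. For $r>0$, let $G(r)$ be the integral of $|v|^2$ over
the set
\[
Q_r(t,x)\cap\{(s,y):0<s<t,\ |y-x|<d(x)/2\}.
\]
On this set $|x-y|<r$ and $0<t-s<r^2$, so that \eqref{smallt} gives
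$G(r)\le2\delta r^3$. On the same set $|v|^2\le h+256\,b(x)^2$, by
\eqref{doubling}. Hence we also have
\[
G(r)\le mr^5,\qquad m:=\MM h(t,x)+256\,b(x)^2.
\]
Since $\rho^{-4}=4\int_\rho^\infty r^{-5}dr$, Tonelli's theorem yields
\begin{equation}\label{hedberg}
N(t,x)=4\int_0^\infty\frac{G(r)}{r^5}\,dr
\le4\int_0^\infty\min\Big\{m,\frac{2\delta}{r^2}\Big\}\,dr=8\sqrt{2\delta m}.
\end{equation}

\medskip\noindent iii) \emph{The comparison.}
By \eqref{split}, \eqref{barrier}, \eqref{hedberg} and \eqref{eta}, almost
everywhere in $\Omega_T$,
\[
|v|^2\le2b^2+2c_2^2N^2\le2b^2+\eta\,(\MM h+256\,b^2)\le4b^2+\eta\,\MM h.
\]
Therefore $h\le\eta\,\MM h$ almost everywhere in $\R^4$. By \eqref{HL} and
\eqref{eta},
\[
\|h\|_{L^{5/3}(\R^4)}\le\tfrac12\|h\|_{L^{5/3}(\R^4)}<\infty,
\]
so that $h=0$. As $T$ is arbitrary, we have shown that
\begin{equation}\label{vb}
|v(t,x)|\le2b(x)
\end{equation}
almost everywhere in $(0,\infty)\times\{|x|>R\}$.

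\medskip\noindent iv) \emph{Conclusion.}
To pass from almost every point to every point, take $T>0$ and $R'>R$, and split
the integral in \eqref{RF} at $|y|=R'$. For $t<T$, the outer part is the
convolution in $\R^4$ of the integrable kernel
$\mathbf 1_{(0,T)}(\tau)\nabla S(\tau,z)$ with a function that is bounded by
virtue of \eqref{vb}. Hence it is continuous. The inner part is continuous for
$|x|>R'$ by dominated convergence, since the kernel is at most
$c_2(|x|-R')^{-4}$ there. So the right-hand side of \eqref{RF} is continuous on
$(0,\infty)\times\{|x|>R\}$. For each $t>0$ it coincides with $v(t,\cdot)$
almost everywhere, and by continuity it satisfies \eqref{vb} at every point.

Finally, $d(x)\ge|x|/2$ for $|x|\ge2R$, and \eqref{vb} becomes
\begin{equation}\label{final}
|v(t,x)|\le16\big(A|x|^{-\alpha}+B|x|^{-3}\big)
\quad\text{for all }t>0,\ |x|\ge\max\{4R_0,2R_*\}.
\end{equation}
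We define $M$ by $MR_0:=\max\{4R_0,\,2R_*,\,(B/A)^{1/(3-\alpha)}\}$. For
$|x|\ge MR_0$ the right-hand side of \eqref{final} is at most
$32A|x|^{-\alpha}$. This is \eqref{decay}. \qed

\end{document}
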